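# A short proof of the sharp mapping properties of the Szegő map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gimperlein and Goffeng showed that in real rank one the Szegő map of Knapp–Wallach sends a Heisenberg–Sobolev space on $P\backslash G$ boundedly onto a discrete series representation, with source projection in the Heisenberg calculus. We give a short proof. Continuity is read off from equivariance. Closed range follows from Schur orthogonality, after one vector in the matrix coefficient has been replaced by the image of a bump function. We also recover the compactness of commutators needed in Julg's program for the Baum–Connes conjecture.

## 1. Introduction

Let $G$ be a connected semisimple Lie group of real rank one with finite centre, $K$ a maximal compact subgroup and $P=MAN$ a minimal parabolic subgroup. A discrete series representation of $G$ can be realized by square integrable sections over $K\backslash G$, and also as a quotient of a space of sections over $P\backslash G$. Knapp and Wallach [KW] linked the two models by a Poisson transform, the Szegő map. Their theorem concerns $K$-finite vectors and does not say which norm on the boundary corresponds to the $L^2$-norm. This question arises in Julg's program for the Baum–Connes conjecture [J], and Gimperlein and Goffeng [GG] answered it. The purpose of this paper is to give a simpler proof of their main theorem.

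### 1.1. Analytic properties of the Szegő map

Assume that $G$ and $K$ have equal rank. Let $(\mathcal V,\tau)$, of highest weight $\lambda$, be the lowest $K$-type of a discrete series representation $\pi_\lambda$. Choose $A$ and the simple restricted root $\alpha$ as in [KW], and let $(\mathcal H,\sigma)$ be the $M$-representation generated by the highest weight vector. Write $\mathbb V=\mathcal V\times_KG$ and $\mathbb H_\nu=\mathcal H\times_PG$, where $man$ acts on $\mathcal H$ by $a^{\nu+\rho}\sigma(m)$. The Szegő map is

$$S_{\mathcal V}:\mathcal D'(P\backslash G,\mathbb H_{\nu_{\mathcal V}})\to C^\infty(K\backslash G,\mathbb V),\qquad S_{\mathcal V}f(g)=\int_K\tau(k)^{-1}f(kg)\,dk. \tag{1.1}$$

Here $\nu_{\mathcal V}=s_{\mathcal V}\alpha$ is the real parameter of the principal series which Knapp and Wallach map onto $\pi_\lambda$. The Heisenberg–Sobolev spaces are $W^\beta_H=(1+\Delta_H)^{-\beta/2}L^2$, for a $K$-invariant sub-Laplacian $\Delta_H\ge0$.

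**Theorem 1** (Gimperlein–Goffeng [GG, Theorem 1]). *The Szegő map defines a continuous operator with closed range*
$$S_{\mathcal V}:W_H^{-s_{\mathcal V}}(P\backslash G,\mathbb H_{\nu_{\mathcal V}})\to L^2(K\backslash G,\mathbb V),$$
*and $-s_{\mathcal V}$ is the only exponent with this property. The source projection $P_{\mathcal V}$, that is, the orthogonal projection onto $(\operatorname{Ker}S_{\mathcal V})^\perp$, has order zero in the Heisenberg calculus. Moreover, $S_{\mathcal V}$ induces a $G$-equivariant isomorphism of Hilbert spaces from*
$$P_{\mathcal V}W_H^{-s_{\mathcal V}}\cong W_H^{-s_{\mathcal V}}/\operatorname{Ker}S_{\mathcal V}$$
*onto $\pi_\lambda$. The statements about $P_{\mathcal V}$ also hold if orthogonality is taken in $L^2$ or in any other $W_H^\beta$.*

The proof is given in Section 4. Equivariance forces the kernel of $S_{\mathcal V}^\dagger S_{\mathcal V}$ to be a homogeneous convolution kernel on $V=\theta(N)$, smooth away from the identity. This gives continuity.

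For closed range, Schur orthogonality expresses $\|\xi\|$ through the matrix coefficients $\langle g\eta,\xi\rangle$ for finitely many fixed vectors $\eta$. If $\eta=S_{\mathcal V}\phi$ with $\phi$ compactly supported in $V$, these are wavelet coefficients of $S_{\mathcal V}^\dagger\xi$, and a Sobolev norm controls them. The main step, Lemma 4.4, is that such $\eta$ are dense in the relevant seminorm. If they were not, a distribution supported at the point at infinity would embed $\pi_\lambda$ in a unitary principal series.

**Remark 1.1.** The proof in [GG] constructs an extended parabolic tangent groupoid and continues Ewert's averaging construction meromorphically. It then uses the functional equation of the Knapp–Stein intertwiners and a closed range criterion on Fock bundles. None of these steps occurs here. Like [GG], we start from the theorems of Knapp–Wallach and Casselman–Wallach and from general properties of the Heisenberg calculus. We take from [GG] the ideas of placing $S_{\mathcal V}^\dagger S_{\mathcal V}$ in the calculus and of using a Riesz projection.

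Special cases of Theorem 1 are due to Julg–Kasparov [JK] and Julg [J], without closed range, and to Ørsted–Zhang [ØZ]. Lower bounds for matrix coefficients on general reductive groups appear in [BK, GK], but with a polynomial loss in the $K$-type.

Several of our tools are classical. The description of intertwiners by homogeneous kernels goes back to Bruhat and Knapp–Stein, see [KS]. The seminorm (4.1) is the admissibility norm of wavelet theory [DM, F], and Proposition 4.7 uses the usual perturbation argument for frames. Lemma 4.3 is a form of the easy half of the criterion for square integrability in terms of exponents, see [Kn, Chapter VIII].

**Remark 1.2.** Our convention for $\mathbb H_\nu$ is that of [GG, Section 2.1.1]. The exponent in the Szegő kernel of [KW] is then $\rho-\nu_{\mathcal V}$. In [GG] the symbol $\nu_{\mathcal V}$ is also used for that exponent. The uniqueness in Theorem 1 shows that the Sobolev order has to be read from the induction parameter.

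For example, take the holomorphic discrete series of $SU(1,1)$ of weight $l$. The kernel exponent is $l\alpha/2$ and $\rho=\alpha/2$, so $-s_{\mathcal V}=(l-1)/2$. Correspondingly, the image of $e^{in\theta}$ has norm comparable to $n^{(l-1)/2}$ as $n\to+\infty$.

### 1.2. Application to Julg's program

Let $Z=K\backslash G\cup P\backslash G$ be the Furstenberg compactification. A function $b$ on $Z$ acts on sections over $K\backslash G$ and over $P\backslash G$ by restriction. In Section 5 we deduce the following from Theorem 1.

**Corollary 2.** *If $b\in C(Z)$ is smooth on $P\backslash G$, then $[S_{\mathcal V},b]:W_H^{-s_{\mathcal V}}\to L^2(K\backslash G,\mathbb V)$ is compact.*

This is the compactness assertion of [GG, Theorem 3]. That theorem also asserts a gain of half a derivative for $b\in C^\infty(Z)$, which we do not treat.

## 2. Background and notations

The standard facts in this section can be found in [Kn]. Put $X=P\backslash G=M\backslash K$ and $V=\theta(N)$, where $\theta$ is the Cartan involution. Let $d=\dim\mathfrak g_\alpha+2\dim\mathfrak g_{2\alpha}$, so that $\rho=\frac d2\alpha$. For $t>0$ define $a_t\in A$ by $a_t^{-\alpha}=t$. The dilation $\delta_t(x)=a_txa_t^{-1}$ of $V$ acts by $t^j$ on $\mathfrak g_{-j\alpha}$ and has Jacobian $t^d$.

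Let $w\in K$ represent the nontrivial Weyl group element. By the Bruhat decomposition, $x\mapsto Px$ identifies $V$ with $X\setminus\{\infty\}$, where $\infty=Pw$. The stabilizer of $\infty$ is $MAV$, and $G$ is transitive on pairs of distinct points of $X$. The chart $x\mapsto Pxw$ is centred at $\infty$ and covers $X\setminus\{Pe\}$.

We give $K$ unit mass. In the Iwasawa decomposition $G=(VA)K$, the Haar measure is
$$dg=d\gamma\,dk,\qquad\text{where}\quad d\gamma=t^{-d}\,dy\,\frac{dt}t\quad\text{for }\gamma=ya_t\in VA .$$

### 2.1. Representation theory

For a finite-dimensional unitary representation $(\mathcal H,\sigma)$ of $M$ and $s\in\mathbb R$, let
$$I(\sigma,s)=C^\infty(X,\mathbb H_{s\alpha})=\{f\in C^\infty(G,\mathcal H): f(ma_tng)=t^{-s-d/2}\sigma(m)f(g)\}.$$
The group acts by right translation, written $f\mapsto gf$. Restriction to $K$ identifies these spaces for all $s$. Restriction to $V$ identifies the sections supported away from $\infty$ with $C_c^\infty(V,\mathcal H)$. For $x,y\in V$ we have
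$$(ya_tf)(x)=t^{-s-d/2}f(\delta_t^{-1}(xy)),\qquad (a_tf)(xw)=t^{s+d/2}f(\delta_t(x)w). \tag{2.1}$$
With $dx$ suitably normalized,
$$(f,u)=\int_K\langle f(k),u(k)\rangle\,dk=\int_V\langle f(x),u(x)\rangle\,dx \tag{2.2}$$
is a $G$-invariant pairing of $I(\sigma,s)$ with $I(\sigma,-s)$. In particular, $I(\sigma,0)$ is unitary.

Let $(H_\pi,\pi)$ be a discrete series representation, with smooth vectors $H_\pi^\infty$. Schur orthogonality gives $c_\pi>0$ such that
$$\int_G|\langle g\eta,\xi\rangle|^2\,dg=c_\pi^2\|\eta\|^2\|\xi\|^2,\qquad \eta,\xi\in H_\pi. \tag{2.3}$$

We use the Casselman–Wallach theorem ([Wal, Chapter 11], [BK]) in the following form, where a subscript $K$ denotes the $K$-finite vectors: *every $(\mathfrak g,K)$-map $I(\sigma,s)_K\to(H_\pi)_K$ extends to a continuous $G$-map $I(\sigma,s)\to H^\infty_\pi$.* We call a nonzero continuous $G$-map $I(\sigma,s)\to H^\infty_\pi$ an *intertwiner*. By irreducibility, an intertwiner maps $I(\sigma,s)_K$ onto $(H_\pi)_K$.

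### 2.2. The Szegő map as an intertwiner

By the main theorem of [KW], $S_{\mathcal V}$ maps $I(\sigma,s_{\mathcal V})_K$ equivariantly onto a copy of the $(\mathfrak g,K)$-module of $\pi_\lambda$. The components of the functions in the image are $K$-finite matrix coefficients of $\pi_\lambda$. By (2.3), the closure $H_\pi$ of the image in $L^2(K\backslash G,\mathbb V)$ is therefore a copy of $\pi_\lambda$.

The Casselman–Wallach extension agrees with (1.1), because (1.1) is continuous from $\mathcal D'$ to $C^\infty$. For the same reason, so does any continuous extension to a Sobolev space. Thus $S_{\mathcal V}$ is an intertwiner.

## 3. The Heisenberg calculus

Write $\Psi^\mu_H$ for the operators of order $\mu\in\mathbb R$ on $\mathcal H\times_MK\to X$ in the calculus of van Erp–Yuncken [vEY]. We follow [DH1, Section 3]. Since $X$ is locally modelled on $V$, the calculus is locally that of [CGGP] and has the following description.

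An operator belongs to $\Psi_H^\mu$ if and only if its kernel is smooth off the diagonal and, in each translate of the chart $V$, has the form $\kappa(x,xy^{-1})$ with
$$\kappa(x,z)\sim\sum_{j\ge0}\big(h_j(x,z)+p_j(x,z)\log|z|\big). \tag{3.1}$$
Here $|\cdot|$ is a homogeneous norm, smooth off $e$. Each $h_j(x,\cdot)$ is a distribution smooth off $e$, and each $p_j(x,\cdot)$ is a polynomial. Both are homogeneous of degree $j-\mu-d$ and smooth in $x$. The expansion means that, for every $n$, subtracting the terms of degree at most $2n$ leaves a $C^n$ function.

Put $D=(1+\Delta_H)^{1/2}$ and $\|f\|_\beta=\|D^\beta f\|_{L^2}$. These norms are $K$-invariant, and (2.2) puts $W^\beta_H$ and $W_H^{-\beta}$ in duality. We use three standard facts.

**(H1)** Let $\kappa\in\mathcal D'(V,\operatorname{End}\mathcal H)$ be smooth off $e$, with $\kappa\circ\delta_t-t^{-\mu-d}\kappa$ smooth for all $t>0$. Then $\chi(x)\kappa(xy^{-1})\chi(y)$ is the kernel of an element of $\Psi_H^\mu$ for every $\chi\in C_c^\infty(V)$ [DH1, Lemma 3.8].

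**(H2)** The calculus is $G$-invariant and closed under adjoints and products, and orders add. Commutation with a smooth function lowers the order by one. We have $D^\beta\in\Psi^\beta_H$. Elements of $\Psi^\mu_H$ map $W_H^\beta$ continuously to $W_H^{\beta-\mu}$, and the inclusion $W_H^{\beta'}\subset W_H^\beta$ is compact for $\beta'>\beta$ [DH1, Section 3], [DH2]. In particular, $G$ acts by bounded operators on each $W_H^\beta$.

**(H3)** If $T\in\Psi_H^0$ is invertible on $L^2$, then $T^{-1}\in\Psi^0_H$. Indeed, a Fredholm operator of order zero satisfies the two-sided Rockland condition [E]. (For bundles, add the identity on a complementary bundle and pass to matrices.) It therefore has a parametrix in $\Psi^0_H$ [DH1, Section 3], and the parametrix differs from $T^{-1}$ by a smoothing operator.

The next lemma is an instance of holomorphic functional calculus in $\Psi^0_H$, which is quoted in [GG]. For completeness we include the standard argument, cf. [Gr].

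**Lemma 3.1.** *If $T\in\Psi^0_H$ has closed range in $L^2$, then the orthogonal projection onto $(\operatorname{Ker}T)^\perp$ belongs to $\Psi_H^0$.*

*Proof.* Consider operators of order zero together with expansions (3.1) in two charts covering $X$. They form a Fréchet space, with the seminorms of the kernel off the diagonal, of the $h_j$ and $p_j$, and of the $C^n$ remainders. As a quotient of this space, $\Psi^0_H$ is a Fréchet space in which convergence implies distributional convergence of kernels.

By the closed graph theorem, the inclusion of $\Psi^0_H$ in the bounded operators is continuous, and multiplication is separately, hence jointly, continuous. By (H3) the invertible elements form an open set. In a Fréchet algebra this implies that inversion is continuous [Wae].

Since $T$ has closed range, $T^*T$ has no spectrum in $0<|z|\le\varepsilon$ for some $\varepsilon>0$. The projection onto $\operatorname{Ker}T$ is $\frac1{2\pi i}\oint_{|z|=\varepsilon}(z-T^*T)^{-1}dz$, and this integral converges in $\Psi^0_H$. ∎

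## 4. Mapping properties of the Szegő map

In Subsections 4.1–4.3, $S:I(\sigma,-r)\to H_\pi^\infty$ is an arbitrary intertwiner, with $r\in\mathbb R$. For the Szegő map, $r=-s_{\mathcal V}$.

For $\xi\in H_\pi$, define the distributional section $S^\dagger\xi$ of $\mathbb H_{r\alpha}$ by $(f,S^\dagger\xi)=\langle Sf,\xi\rangle$. The map $S^\dagger$ is equivariant, and it is injective because $S$ has dense range. If $\xi$ is $K$-finite, then $S^\dagger\xi$ is $K$-finite and hence smooth.

### 4.1. Continuity

**Proposition 4.1.** *We have $S^\dagger S\in\Psi_H^{2r}$, and $S$ extends to a continuous operator $W^r_H\to H_\pi$.*

*Proof.* The Schwartz kernel of $S^\dagger S$ is a $G$-invariant distributional section of an equivariant bundle over $X\times X$. The complement of the diagonal is a single orbit. The kernel is smooth there, since its pullback to $G$ is translation invariant and thus constant.

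On $V\times V$, invariance under right translation by $V$ gives a distribution $\kappa$, smooth off $e$, such that
$$\langle Sf,Sf'\rangle=\iint\langle\kappa(xy^{-1})f(y),f'(x)\rangle\,dy\,dx,\qquad f,f'\in C_c^\infty(V,\mathcal H).$$
Replacing $f,f'$ by $a_tf,a_tf'$ and using (2.1), we find $\kappa\circ\delta_t=t^{-2r-d}\kappa$. This is an expansion (3.1) of order $2r$ with a single term. By equivariance it holds in every translate of the chart, so $S^\dagger S\in\Psi_H^{2r}$. By (H2),
$$\|Sf\|^2=(f,S^\dagger Sf)\le C\|f\|_r^2 .$$
∎

### 4.2. Density of bump functions

For $\eta\in H_\pi^\infty$ put
$$\|\eta\|_*=\sup_{\|\xi\|\le1}\Big(\int_{VA}|\langle\gamma\eta,\xi\rangle|^2\,d\gamma\Big)^{1/2}. \tag{4.1}$$

**Lemma 4.2.** *The seminorm $\|\cdot\|_*$ is finite and continuous on $H^\infty_\pi$. For $m\in M$, $y\in V$ and $t>0$,*
$$\|mya_t\eta\|_*=t^{d/2}\|\eta\|_* .$$

*Proof.* By the Sobolev inequality on $K$, there is an $E\in\mathcal U(\mathfrak k)$ such that $|F(e)|^2\le\int_K|EF|^2dk$ for all $F\in C^\infty(K)$. Apply this to $F(k)=\langle\gamma k\eta,\xi\rangle$ and integrate over $\gamma$. Then (2.3) gives $\|\eta\|_*\le c_\pi\|E\eta\|$.

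The measure $d\gamma$ is invariant under conjugation by $M$ and under right translation by $V$. It also satisfies $\int F(\gamma a_t)\,d\gamma=t^d\int F(\gamma)\,d\gamma$. This gives the scaling law. ∎

**Lemma 4.3.** *We have $r>0$. Moreover, for every finite-dimensional unitary representation $\sigma'$ of $M$, each $(\mathfrak g,K)$-map $(H_\pi)_K\to I(\sigma',0)_K$ is zero.*

*Proof.* Take a $K$-finite $\xi\ne0$. Then $u=S^\dagger\xi$ is smooth and nonzero. For $\phi\in C_c^\infty(V,\mathcal H)$, Equations (2.1) and (2.2) give
$$\langle ya_tS\phi,\xi\rangle=(ya_t\phi,u)=t^{r+d/2}\int_V\langle\phi(z),u(\delta_t(z)y^{-1})\rangle\,dz .$$
As $t\to0$, the last integral tends to $\langle\int\phi,u(y^{-1})\rangle$ locally uniformly in $y$. For a suitable $\phi$ this limit is nonzero on an open set. So $\|S\phi\|_*<\infty$ forces $\int_0^1t^{2r}\,dt/t<\infty$, that is, $r>0$.

The module $I(\sigma',0)_K$ is unitary and admissible, so each of its submodules is a direct summand. A nonzero map from the irreducible module $(H_\pi)_K$ would therefore exhibit $(H_\pi)_K$ as a quotient of $I(\sigma',0)_K$. By the Casselman–Wallach theorem there would be an intertwiner with $r=0$, which we have just excluded. ∎

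**Lemma 4.4.** *The space $C_c^\infty(V,\mathcal H)$ is dense in $I(\sigma,-r)$ for the seminorm $q(f)=\|Sf\|_*$.*

*Proof.* Let $L$ be the space of $q$-bounded linear functionals that vanish on $C_c^\infty(V,\mathcal H)$, with the norm dual to $q$. By the Hahn–Banach theorem it suffices to show that $L=0$.

By Lemma 4.2, $q$ is dominated by some $C^n$-norm. Hence $L$ consists of distributions of order at most $n$ supported at $\infty$, and it is finite-dimensional. Since $MAV$ fixes $\infty$, Lemma 4.2 also shows that $\ell\mapsto t^{-d/2}\,\ell\circ(mya_t)$ is an isometry of $L$.

By the second formula in (2.1), the partial derivatives at $\infty$ in graded exponential coordinates are eigenvectors of $\ell\mapsto\ell\circ a_t$, with positive eigenvalues. A diagonalizable isometry with positive eigenvalues is the identity. Thus
$$\ell\circ a_t=t^{d/2}\ell\qquad\text{for all }\ell\in L .$$
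For $y\in V$ it follows that $\ell\circ y=\ell\circ(a_tya_t^{-1})$. Letting $t\to0$ gives $\ell\circ y=\ell$.

We now apply Frobenius reciprocity. For $f\in I(\sigma,-r)$ define $Tf:G\to L^*$ by
$$Tf(g)(\ell)=\ell(w^{-1}gf).$$
Since $w^{-1}a_tw=a_t^{-1}$ and $w^{-1}Nw=V$, we obtain
$$Tf(ma_tng)=t^{-d/2}\sigma'(m)Tf(g),$$
where $\sigma'(m)$ is the transpose of $\ell\mapsto\ell\circ(w^{-1}mw)$. As $M$ is compact, $\sigma'$ is unitary for some inner product on $L^*$. So $T:I(\sigma,-r)\to I(\sigma',0)$ is a continuous $G$-map.

The map $T$ vanishes on $\operatorname{Ker}S$, because $q$ does. On $K$-finite vectors it therefore factors through $(H_\pi)_K$, and so vanishes by Lemma 4.3. By continuity $T=0$. Hence $\ell(f)=Tf(w)(\ell)=0$ for all $\ell\in L$ and all $f$. ∎

### 4.3. Closed range

By a *box* we mean a set $\Omega=\{ya_t: y\in Y,\ 0<t\le R\}$ with $Y\subset V$ compact and $R>0$.

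**Lemma 4.5.** *There are a box $\Omega$ and $k_1,\dots,k_J\in K$ such that $G=\bigcup_jk_j\Omega K$.*

*Proof.* Since $VP$ is open, there are compact sets $C_V\subset V$ and $C_P\subset P$ such that finitely many translates $k_jC_VC_P$ cover $K$. By the Cartan decomposition, the sets $k_jC_VC_Pa_tK$ with $t\le1$ cover $G$.

For $t\le1$, conjugation by $a_t^{-1}$ contracts $N$. So the sets $a_t^{-1}C_Pa_t$ all lie in $CK$ for a single compact $C\subset VA$. Thus $C_VC_Pa_tK\subset C_Va_tCK$. Finally, $ya_t\,y'a_{t'}=y\delta_t(y')a_{tt'}$ shows that the sets $C_Va_tC$ with $t\le1$ lie in one box. ∎

**Lemma 4.6.** *For every box $\Omega$ and every $\phi\in C_c^\infty(V,\mathcal H)\subset I(\sigma,-r)$, there is a constant $C$ such that*
$$\int_\Omega|(\gamma\phi,u)|^2\,d\gamma\le C\|u\|^2_{-r},\qquad u\in I(\sigma,r).$$

*Proof.* By (2.1), the sections $\gamma\phi$ with $\gamma\in\Omega$ are supported in a fixed compact subset of $V$. Choose a real $\chi\in C^\infty_c(V)$ equal to $1$ on this set. We replace $u$ by $\chi u$ and extend the $y$-integration to all of $V$. Expanding the square and substituting $z=\delta_t^{-1}(x'y)$ gives
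$$\int_\Omega|(\gamma\phi,u)|^2\,d\gamma\le\iint\langle\kappa(xx'^{-1})(\chi u)(x'),(\chi u)(x)\rangle\,dx'\,dx, \tag{4.2}$$
where
$$\kappa(x)=\int_0^Rt^{2r-d}\,\Phi(\delta_t^{-1}x)\,\frac{dt}t,\qquad \Phi(x)=\int_V\phi(xz)\phi(z)^*\,dz .$$

We have $\Phi\in C_c^\infty(V,\operatorname{End}\mathcal H)$ and $r>0$. Hence $\kappa$ is integrable and smooth off $e$. The same computation with absolute values justifies the use of Fubini's theorem. For $c>0$, the function
$$\kappa\circ\delta_c-c^{2r-d}\kappa=c^{2r-d}\int_R^{R/c}t^{2r-d}\,\Phi\circ\delta_t^{-1}\,\frac{dt}t$$
is smooth. By (H1), the right side of (4.2) equals $(Tu,u)$ for some $T\in\Psi_H^{-2r}$. By (H2) it is at most $C\|u\|_{-r}^2$. ∎

**Proposition 4.7.** *There is a constant $C$ such that $\|\xi\|\le C\|S^\dagger\xi\|_{-r}$ for all $\xi\in H_\pi$.*

*Proof.* By Proposition 4.1, $S^\dagger:H_\pi\to W_H^{-r}$ is continuous, so we may assume that $\xi$ is $K$-finite. Let $\eta=(\eta_1,\dots,\eta_n)$ be an orthonormal basis of a nonzero finite-dimensional $K$-invariant subspace of $H_\pi$. Take $\Omega$ and $k_1,\dots,k_J$ from Lemma 4.5. For $\zeta\in(H_\pi^\infty)^n$ put
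$$\Theta(\zeta,\xi)=\Big(\sum_{i,j}\int_\Omega|\langle k_j\gamma\zeta_i,\xi\rangle|^2\,d\gamma\Big)^{1/2}.$$
This is a seminorm in $\zeta$, and (4.1) gives
$$\Theta(\zeta,\xi)^2\le J\,\|\xi\|^2\sum_i\|\zeta_i\|_*^2. \tag{4.3}$$

The function $g\mapsto\sum_i|\langle g\eta_i,\xi\rangle|^2$ is right $K$-invariant. So Lemma 4.5 and (2.3) imply $\Theta(\eta,\xi)\ge c_\pi\|\xi\|$.

Each $\eta_i$ lies in the range of $S$. By Lemma 4.4 there are $\phi_i\in C_c^\infty(V,\mathcal H)$, independent of $\xi$, with $J\sum_i\|\eta_i-S\phi_i\|_*^2\le c_\pi^2/4$. Write $S\phi=(S\phi_1,\dots,S\phi_n)$. The triangle inequality and (4.3) give
$$\Theta(S\phi,\xi)\ge\tfrac12c_\pi\|\xi\| .$$

On the other hand, $\langle k_j\gamma S\phi_i,\xi\rangle=(\gamma\phi_i,k_j^{-1}S^\dagger\xi)$. Lemma 4.6 and the $K$-invariance of $\|\cdot\|_{-r}$ therefore give $\Theta(S\phi,\xi)\le C\|S^\dagger\xi\|_{-r}$. ∎

### 4.4. Proof of Theorem 1

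Take $S=S_{\mathcal V}$ and $r=-s_{\mathcal V}$. By Proposition 4.1, $U=SD^{-r}:L^2\to H_\pi$ is bounded. By Proposition 4.7, $U^*=D^{-r}S^\dagger$ is bounded below. Hence $S$ maps $W^r_H$ continuously onto the closed subspace $H_\pi$ of $L^2(K\backslash G,\mathbb V)$. The induced map $W_H^r/\operatorname{Ker}S\to H_\pi$ is equivariant, and it is an isomorphism by the open mapping theorem.

The operator $U^*U=D^{-r}S^\dagger SD^{-r}$ belongs to $\Psi^0_H$ and has closed range. By Lemma 3.1, the orthogonal projection $Q$ onto $(\operatorname{Ker}U)^\perp$ belongs to $\Psi^0_H$. Therefore $P_{\mathcal V}=D^{-r}QD^r\in\Psi^0_H$.

Now let $\beta\in\mathbb R$. The kernels of $P_{\mathcal V}$ and of (1.1) in $W_H^\beta$ are closed and $K$-invariant. They have the same $K$-finite vectors, so they coincide. The idempotent $D^\beta P_{\mathcal V}D^{-\beta}\in\Psi^0_H$ has closed range. Applying Lemma 3.1 to it and conjugating back shows that the source projection taken in $W^\beta_H$ also belongs to $\Psi_H^0$. This projection is $K$-equivariant. The same comparison of $K$-finite vectors shows that its kernel in $W^r_H$ is $\operatorname{Ker}S$, so its range in $W^r_H$ is again isomorphic to $W_H^r/\operatorname{Ker}S$.

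It remains to exclude other exponents. If $\beta>r$, then $S$ is compact and of infinite rank on $W_H^\beta$, so its range is not closed. If $S$ were continuous on $W_H^\beta$ for some $\beta<r$, it would be compact on $W^r_H$. This contradicts its surjectivity onto the infinite-dimensional space $H_\pi$. ∎

## 5. Commutator properties of the Szegő map

We keep the notation of Subsection 4.4 and use Kasparov's lemma [HR, 5.4.7]: *a bounded operator $U$ between unital representations of $C(Z)$ commutes with $C(Z)$ modulo compact operators, provided that $b_1Ub_2$ is compact whenever $b_1,b_2\in C(Z)$ have disjoint supports.*

**Lemma 5.1.** *If $b_1\in C(Z)$ and $\chi\in C^\infty(X)$ have disjoint supports, then $b_1S\chi$ is a Hilbert–Schmidt operator from $L^2$ to $L^2(K\backslash G,\mathbb V)$.*

*Proof.* We use the polar coordinates $(t,k)\mapsto Ka_t^{-1}k$ on $K\backslash G$. They extend to a continuous surjection $[0,1]\times K\to Z$ with $(0,k)\mapsto Pk$. In these coordinates the invariant measure is at most $Ct^{-d}\,dk\,dt/t$.

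For $v\in\mathcal V$, define $u_v\in I(\sigma,r)$ by letting $u_v(k)$ be the orthogonal projection of $\tau(k)v$ onto $\mathcal H$. By (1.1) and the invariance of (2.2),
$$\langle Sf(a_t^{-1}k),v\rangle=(a_t^{-1}kf,u_v)=\int_K\langle f(l),(a_tu_v)(lk^{-1})\rangle\,dl .$$
On the support of the kernel of $b_1S\chi$, the point $Plk^{-1}$ stays in a compact subset of $X\setminus\{Pe\}$ once $t$ is small. By the second formula in (2.1), this kernel is $O(t^{r+d/2})$. The square of its $L^2$-norm is thus at most $C\int_0^1t^{2r}\,dt/t<\infty$. ∎

*Proof of Corollary 2.* Let $b_1,b_2\in C(Z)$ have disjoint supports. Choose $\chi\in C^\infty(X)$ equal to $1$ on $X\cap\operatorname{supp}b_2$ and supported away from $\operatorname{supp}b_1$. Then
$$b_1Ub_2=(b_1S\chi)D^{-r}b_2+b_1S\,[D^{-r},\chi]\,b_2 .$$
The first term is compact by Lemma 5.1. The second is compact because $[D^{-r},\chi]\in\Psi_H^{-r-1}$ is compact from $L^2$ to $W^r_H$.

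By Kasparov's lemma, $[U,b]$ is compact for every $b\in C(Z)$. If $b$ is smooth on $X$, it follows that
$$[S,b]D^{-r}=[U,b]-S[D^{-r},b]$$
is compact on $L^2$. Equivalently, $[S,b]$ is compact on $W_H^r$. ∎

## References

[BK] J. Bernstein, B. Krötz, *Smooth Fréchet globalizations of Harish-Chandra modules*, Israel J. Math. 199 (2014), 45–111.

[CGGP] M. Christ, D. Geller, P. Głowacki, L. Polin, *Pseudodifferential operators on groups with dilations*, Duke Math. J. 68 (1992), 31–65.

[DH1] S. Dave, S. Haller, *Graded hypoellipticity of BGG sequences*, Ann. Global Anal. Geom. 62 (2022), 721–789. Numbering refers to arXiv:1705.01659.

[DH2] S. Dave, S. Haller, *The heat asymptotics on filtered manifolds*, J. Geom. Anal. 30 (2020), 337–389.

[DM] M. Duflo, C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. 21 (1976), 209–243.

[E] E. Ewert, *Pseudodifferential operators on filtered manifolds as generalized fixed points*, J. Noncommut. Geom. 17 (2023); arXiv:2110.03548.

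[F] H. Führ, *Abstract Harmonic Analysis of Continuous Wavelet Transforms*, Lecture Notes in Math. 1863, Springer, 2005.

[GG] H. Gimperlein, M. Goffeng, *Sharp mapping properties of Poisson transforms and the Baum-Connes conjecture*, arXiv:2512.10018.

[GK] H. Gimperlein, B. Krötz, *Lower bounds for matrix coefficients on a real reductive group with applications*, arXiv:2612.18202.

[Gr] B. Gramsch, *Relative Inversion in der Störungstheorie von Operatoren und Ψ-Algebren*, Math. Ann. 269 (1984), 27–71.

[HR] N. Higson, J. Roe, *Analytic K-Homology*, Oxford University Press, 2000.

[J] P. Julg, *How to prove the Baum–Connes conjecture for the groups Sp(n,1)?*, J. Geom. Phys. 141 (2019), 105–119.

[JK] P. Julg, G. Kasparov, *Operator K-theory for the group SU(n,1)*, J. Reine Angew. Math. 463 (1995), 99–152.

[Kn] A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton University Press, 1986.

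[KS] A. W. Knapp, E. M. Stein, *Intertwining operators for semisimple groups*, Ann. of Math. 93 (1971), 489–578.

[KW] A. W. Knapp, N. R. Wallach, *Szegö kernels associated with discrete series*, Invent. Math. 34 (1976), 163–200; correction and addition, ibid. 62 (1980), 341–346.

[ØZ] B. Ørsted, G. Zhang, *Laplacians on quotients of Cauchy–Riemann complexes and Szegö map for $L^2$-harmonic forms*, Indag. Math. 16 (2005).

[vEY] E. van Erp, R. Yuncken, *A groupoid approach to pseudodifferential calculi*, J. Reine Angew. Math. 756 (2019), 151–182.

[Wae] L. Waelbroeck, *Topological Vector Spaces and Algebras*, Lecture Notes in Math. 230, Springer, 1971.

[Wal] N. R. Wallach, *Real Reductive Groups II*, Academic Press, 1992.
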